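\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sg}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\uhm}{u_{\rm HM}}
\newcommand{\Lt}{\widetilde{\bf L}_k}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title{The $k$-tacnode process via Cauchy determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buckingham and Liechty found the winding number probabilities and the limiting correlation kernel of $n$ nonintersecting Brownian bridges on the circle with near-critical return time and drift of order $(\log n)/n$. We give a short proof of both results, with the original error bound for the first and a rate of convergence for the second. Poisson summation turns the quantities of interest into contour integrals of Cauchy determinants against elementary weights. Cauchy's product formula then shows that winding number $\om$ carries the factor $n^{-\om^2/3}$, and that the coefficient is a Painlev\'e-II tau function. Neither asymptotics of orthogonal polynomials nor nonlinear steepest descent is used.
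\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two groups of nonintersecting paths touch at one point of space-time, the local statistics there are given by the \emph{tacnode process}. It was found for random walks by Adler, Ferrari, and van Moerbeke \cite{AFvM}, and for Brownian bridges by Delvaux, Kuijlaars, and Zhang \cite{DKZ} and by Johansson \cite{Joh}. Delvaux \cite{Del} proved that the two Brownian formulas agree. Liechty and Wang \cite{LW} obtained the process from a single group of $n$ bridges on the circle, whose two edges touch when the return time $T$ is near $\pi^2$. Buckingham and Liechty \cite{BL} then showed that a drift of order $(\log n)/n$ sends a prescribed number $k$ of paths around the circle and deforms the limit into the \emph{$k$-tacnode process}.

The proof in \cite{BL}, which is the only one we know of, applies nonlinear steepest descent to discrete orthogonal polynomials with a complex weight. It needs a $g$-function, an outer parametrix with a pole of order $k$, Airy and Painlev\'e parametrices, and a further parametrix for the error. Here we prove the two main theorems of \cite{BL} without these constructions. The drift only multiplies the weight of winding number $\om$ by $e^{2\pi n\mu\om}$, so we expand in the winding number first and estimate each coefficient directly. The power of $n$ in each coefficient comes out of Cauchy's product formula, and one computation covers every $k$ and every admissible drift.

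Several ingredients have earlier sources. The model has the partition function of Yang--Mills theory on the sphere, where Poisson summation gives the instanton expansion of Minahan and Polychronakos \cite{MP} and Gross and Matytsin \cite{GM}. Ochiai \cite{Och} used Hermite polynomials to write the multi-instanton terms as multiple contour integrals. Formula \eqref{D} below is an expansion of this kind, and we claim no novelty for it. Series of the same shape appear in Borodin and Corwin \cite{BoCo}. The closest rigorous work is that of Baik and Liu \cite{BaLi}, who wrote the discrete Hankel determinant as a continuous one times a Fredholm determinant and derived the Tracy--Widom law for the width of the bridges. Our limiting series of charge zero is a two-contour form of the Airy determinant, as in Bertola and Cafasso \cite{BeCa}. Writing a wave function as a ratio of charged tau functions is an idea of the Kyoto school \cite{JM}. The passage from jumps to a Lax pair is standard \cite{FIKN}, and the B\"acklund recursion in \S\ref{sec-UV} is the one used in \cite{BL}.

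We now recall the model from \cite{LW,BLdrift}. It consists of $n$ Brownian particles on the unit circle with diffusion parameter $n^{-1/2}$ and drift $\mu$, conditioned to leave angle $0$ at time $0$, to come back at time $T$, and not to meet in between. For $\tau\in[0,1]$ put $L_{n,\tau}:=(\Z+\tau)/n$ and
\[
S_{a,\varphi}[f]:=\frac1n\sum_{w\in L_{n,\tau}}f(w)\,e^{-\frac{an}{2}(w^2-2i\mu w)+i\varphi nw},\qquad
\mathcal H_n(\tau):=\det\big(S_{T,0}[w^{j+l}]\big)_{j,l=0}^{n-1}.
\]
Let $\epsilon(n)$ be $0$ for odd $n$ and $\frac12$ for even $n$. By the Karlin--McGregor formula on the circle, the total winding number $\mathcal W_n$ has the law
\begin{equation}\label{law}
\Prob(\mathcal W_n=\om)=\int_0^1\frac{\mathcal H_n(\tau)}{\mathcal H_n(\epsilon(n))}\,e^{-2\pi i\om(\tau-\epsilon(n))}\,d\tau;
\end{equation}
see \cite[Equation (185)]{LW} and \cite[\S1.2]{BLdrift}. The extended correlation kernel is $K_{t_1,t_2}=\widetilde K_{t_1,t_2}-B_{t_1,t_2}$, taken at $\tau=\epsilon(n)$, where
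\begin{equation}\label{kernel}
\begin{split}
\widetilde K_{t_1,t_2}(\varphi,\theta)&:=\frac n{2\pi}\sum_{j,l=0}^{n-1}S_{T-t_1,\varphi}[q_j]\,[{\bf H}^{-1}]_{lj}\,S_{t_2,-\theta}[q_l],\\
B_{t_1,t_2}(\varphi,\theta)&:=\frac{1_{t_1<t_2}}{2\pi}\sum_{w\in L_{n,\tau}}e^{-\frac12(t_2-t_1)nw^2-in(\theta-\varphi)w}.
\end{split}
\end{equation}
Here $q_0,\dots,q_{n-1}$ is any basis of the polynomials of degree less than $n$, and $[{\bf H}]_{jl}:=S_{T,0}[q_jq_l]$. The kernel does not depend on the basis. An orthogonal basis gives the formula in \cite{BL}.

Fix an integer $k\ge0$. In the \emph{$k$-tacnode regime}, $n\to\infty$ with $(\pi^2-T)n^{2/3}$ bounded and
\begin{equation}\label{regime}
\Big(k-\frac12\Big)\frac{\log n}{3\pi n}<\mu\le\Big(k+\frac12\Big)\frac{\log n}{3\pi n}.
\end{equation}
We let $s$ be any real parameter satisfying
\begin{equation}\label{s}
s=(2n)^{2/3}(1-T/\pi^2)+\bigO(n^{-2/3}).
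\end{equation}
The parameter $s$ of \cite{BL}, defined there by an integral of the semicircle density, has this form by its Taylor expansion at $T=\pi^2$.

\subsection{Results on winding numbers}

We use the following classical facts \cite{HM,DZ,FIKN}. The equation $u''=2u^3+su$ has exactly one real solution $\uhm$ with $\uhm(s)\sim\Ai(s)$ as $s\to+\infty$. This \emph{Hastings--McLeod function} is smooth on $\R$, and $\uhm(s)\sim\sqrt{-s/2}$ as $s\to-\infty$. At either end, the ratio of $\uhm$ to its leading term has an asymptotic expansion in powers of $|s|^{-3/2}$ that may be differentiated termwise.

Set $\U_0:=-i\uhm$ and $\V_0:=i\uhm$. For $k\ge1$, the functions $\U_k,\V_k$ of \cite{BL} are the solutions of
\begin{equation}\label{PII}
\U''=(s+2\U\V)\,\U,\qquad \V''=(s+2\U\V)\,\V
\end{equation}
with the behavior
\begin{equation}\label{UV}
\begin{aligned}
\U_k&\sim\frac{-i\,k!\,e^{-\frac23s^{3/2}}}{2\cdot8^k\sqrt\pi\,s^{(2k+1)/4}},&
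\V_k&\sim\frac{i\,8^k\sqrt\pi\,s^{(2k-1)/4}e^{\frac23s^{3/2}}}{(k-1)!}&&(s\to+\infty),\\
\U_k&\sim\frac{-i(-s)^{(2k+1)/2}}{8^k\sqrt2},&
\V_k&\sim\frac{i\,2^{3k-1}\sqrt2}{(-s)^{(2k-1)/2}}&&(s\to-\infty).
\end{aligned}
\end{equation}
They are generated from $\U_0,\V_0$ by the B\"acklund relation $\V_{k+1}=4/\U_k$. We construct them anew in \S\ref{sec-UV}, with relative errors $\bigO(|s|^{-3/2})$ in \eqref{UV}.

\begin{theo}[Winding numbers]\label{thm1}
In the $k$-tacnode regime, the quantities
\[
F_\U:=\frac{i\,e^{2\pi n\mu}}{2(2n)^{(2k+1)/3}}\,\U_k(s),\qquad
F_\V:=\frac{-i\,(2n)^{(2k-1)/3}}{2e^{2\pi n\mu}}\,\V_k(s)
\]
are positive, and
\[
\Prob(\mathcal W_n=\om)=\bigO(n^{-2/3})+\frac1{1+F_\U+F_\V}\times
\begin{cases}F_\V,&\om=k-1,\\ 1,&\om=k,\\ F_\U,&\om=k+1,\\ 0,&\text{otherwise}.\end{cases}
\]
\end{theo}

\subsection{Results on the correlation kernel}

Write $\vt(\zeta):=\frac43\zeta^3+s\zeta$ and $\sg_3:=\operatorname{diag}(1,-1)$. Let $\Lt(\zeta)$ be the solution of
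\begin{equation}\label{ode}
\frac{\partial\Lt}{\partial\zeta}=
\begin{bmatrix}-i(4\zeta^2+s+2\U_k\V_k)&4i\zeta\U_k-2\U_k'\\-4i\zeta\V_k-2\V_k'&i(4\zeta^2+s+2\U_k\V_k)\end{bmatrix}\Lt
\end{equation}
with $\Lt\zeta^{-k\sg_3}e^{i\vt\sg_3}=\I+\bigO(1/\zeta)$ as $\zeta\to\infty$ in the strip $|\Im\zeta|\le1$. (For $k\ge1$, this condition on the real axis alone would allow a multiple of the second column to be added to the first. The strip singles out the solution used in \cite{BL}.) Define the column vector $(f_k,g_k)^{\mathsf T}$ to be the first column of $\Lt$ in the lower half-plane, and minus the second column in the upper half-plane.

Let $\Sigma_T$ consist of the polygonal path through $e^{i\pi/6}\infty$, $\sqrt3+i$, $-\sqrt3+i$, $e^{5i\pi/6}\infty$, in this order, together with its image under $\zeta\mapsto-\zeta$. The $k$-tacnode kernel is $K^{(k)}:=\widetilde K^{(k)}-\phi$, where
\begin{align*}
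\widetilde K^{(k)}_{\tau_1,\tau_2}(\xi,\eta;s)&:=\frac1{2\pi}\int_{\Sigma_T}du\int_{\Sigma_T}dv\;e^{\frac12(\tau_1u^2-\tau_2v^2)-i(\xi u-\eta v)}\,\frac{f_k(u)g_k(v)-g_k(u)f_k(v)}{2\pi i(u-v)},\\
\phi_{\tau_1,\tau_2}(\xi,\eta)&:=\frac{1_{\tau_1<\tau_2}}{\sqrt{2\pi(\tau_2-\tau_1)}}\,e^{-(\xi-\eta)^2/(2(\tau_2-\tau_1))}.
\end{align*}

\begin{theo}[The correlation kernel]\label{thm2}
Fix real numbers $\tau_1,\tau_2,\xi,\eta$. Put $h:=(2n)^{-1/3}$ and
\begin{equation}\label{scaling}
t_j=\frac T2+\frac{\pi^2h}{8}\tau_j\quad(j=1,2),\qquad
\varphi=-\pi-\frac{\pi h^2}2\xi,\qquad \theta=-\pi-\frac{\pi h^2}2\eta.
\end{equation}
Then, in the $k$-tacnode regime,
\[
\frac{\pi h^2}{2}K_{t_1,t_2}(\varphi,\theta)=K^{(k)}_{\tau_1,\tau_2}(\xi,\eta;s)+\bigO(F_\U+F_\V).
\]
In particular, for $\mu=\frac{k\log n}{3\pi n}$ the error is $\bigO(n^{-1/3})$.
\end{theo}

The scaling \eqref{scaling} is that of \cite{BL}, where convergence is proved at this central value of $\mu$.

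\subsection{Outline and notation}

In \S\ref{sec-proofs} we deduce both theorems from three lemmas. The first is an exact expansion in the winding number and is proved in \S\ref{sec-exact}. The second gives the asymptotics of the coefficients and is proved in \S\ref{sec-error}. The third expresses the limits through Painlev\'e functions and is proved in \S\ref{sec-id}.

\medskip\noindent
{\it Notation}. Throughout, $n$ is large and
\[
h:=(2n)^{-1/3},\qquad \lambda:=\pi^2/T=1+sh^2+\bigO(h^4),\qquad z:=e^{2\pi i\tau+2\pi n\mu},\qquad R:=(-1)^{n+1}z.
\]
Thus $R=e^{2\pi n\mu}$ when $\tau=\epsilon(n)$. We write $(\xi_1,\xi_2):=(\xi,\eta)$ and fix $\delta\ge2+|\tau_1|+|\tau_2|$. Positive constants $c,C$ may change from line to line. They are independent of $n$ and uniform for bounded $s$. Rows and columns of $2\times2$ matrices are labeled $+1,-1$, in this order. Horizontal lines are oriented left to right, and subscripts $\pm$ denote boundary values from above and below.

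\section{Proofs of the main theorems assuming results on the winding expansion}\label{sec-proofs}

\begin{lem}\label{lem-exact}
There are Laurent series $D(R)=\sum_\om D_\om R^\om$ and $E(R)=\sum_\om E_\om R^\om$, convergent for $R\neq0$ and with coefficients independent of $\mu$ and $\tau$, such that $\mathcal H_n(\tau)$ is a positive $\tau$-independent multiple of $D(R)$ and
\begin{equation}\label{ratio}
\widetilde K_{t_1,t_2}(\varphi,\theta)=\frac n{2\sqrt{t_1t_2}}\,e^{\frac12(t_1-t_2)n\mu^2+(\theta-\varphi)n\mu}\,\frac{E(R)}{D(R)}.
\end{equation}
They are given explicitly by \eqref{D} and \eqref{E}.
\end{lem}

The limits of the coefficients are described by a Coulomb gas. A configuration consists of $N\ge0$ charges $m_i=\pm1$ at points $\zeta_i$ on the lines $\Gamma_{m_i}$, where $\Gamma_m:=\R-im\delta$. For a function $f$ of the configuration, set
\begin{equation}\label{gas}
\langle f\rangle_\om:=\sum_{N\ge0}\frac1{N!}\sum_{m_1+\dots+m_N=\om}\int f\,\prod_{i<j}(\zeta_i-\zeta_j)^{2m_im_j}\prod_{i=1}^Ne^{-2im_i\vt(\zeta_i)}\frac{d\zeta_i}{2\pi}.
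\end{equation}
Convergence is proved in Lemma \ref{lem-conv}. Put $Z_\om(s):=\langle1\rangle_\om$, $\chi(v):=\prod_i(v-\zeta_i)^{m_i}$, and
\[
{\bf M}_\om(u,v):=\begin{bmatrix}
\dfrac{\langle\chi(v)/\chi(u)\rangle_\om}{u-v}&-i\,\langle\chi(u)^{-1}\chi(v)^{-1}\rangle_{\om+1}\\[2ex]
i\,\langle\chi(u)\chi(v)\rangle_{\om-1}&\dfrac{\langle\chi(u)/\chi(v)\rangle_\om}{u-v}\end{bmatrix}.
\]
With $\psi^{(j)}_\sg(\zeta):=\exp(-i\sg\vt(\zeta)-\frac12\tau_j\zeta^2+i\xi_j\zeta)$, define
\begin{equation}\label{I}
I_\om:=-\sum_{\sg,\sg'=\pm1}\sg\int_{\Gamma_{-\sg}}du\int_{\Gamma_{\sg'}}\frac{dv}{2\pi i}\,\frac{\psi^{(2)}_{\sg'}(v)}{\psi^{(1)}_{\sg}(u)}\,[{\bf M}_\om(u,v)]_{\sg\sg'}.
\end{equation}

\begin{lem}\label{lem-asy}
Let $(\pi^2-T)n^{2/3}$ be bounded.
\begin{itemize}
\item[(a)] For each fixed $\om$, $D_\om=h^{\om^2}(Z_\om+\bigO(h^2))$ and $E_\om=2h^{\om^2+1}(I_\om+\bigO(h))$.
\item[(b)] For every $A>0$ there is $J$ such that $\sum_{|\om|>J}h^{-A|\om|}(|D_\om|+|E_\om|)=\bigO(h^A)$.
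\end{itemize}
\end{lem}

\begin{lem}\label{lem-id}
Each $Z_\om$ is smooth and positive on $\R$. For $k\ge0$,
\[
\U_k=-2i\,Z_{k+1}/Z_k,\qquad \V_k=2i\,Z_{k-1}/Z_k,\qquad I_k=2\pi Z_k\,\widetilde K^{(k)}_{\tau_1,\tau_2}(\xi,\eta;s).
\]
\end{lem}

\subsection{Proof of Theorem \ref{thm1} (winding numbers)}

By \eqref{law} and Lemma \ref{lem-exact},
\begin{equation}\label{law2}
\Prob(\mathcal W_n=\om)=D_\om R^\om/D(R),\qquad R=e^{2\pi n\mu}.
\end{equation}
Put $\gamma_\om:=R^\om h^{\om^2}$, so that $\gamma_k\ge h^{k^2}$. Condition \eqref{regime} gives $ch^{1-2k}\le R\le Ch^{-1-2k}$. Since $\gamma_{\om+1}/\gamma_\om=Rh^{2\om+1}$, we get $\gamma_{k\pm1}=\bigO(\gamma_k)$, and $\gamma_\om=\bigO(h^2\gamma_k)$ for each fixed $\om$ with $|\om-k|\ge2$. Lemma \ref{lem-asy} with $A=k^2+2k+3$ therefore yields
\begin{equation}\label{tail}
\sum_{|\om-k|\ge2}R^\om\big(|D_\om|+h^{-1}|E_\om|\big)=\bigO(h^2\gamma_k).
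\end{equation}
By Lemma \ref{lem-id},
\begin{equation}\label{FF}
F_\U=\frac{\gamma_{k+1}Z_{k+1}}{\gamma_kZ_k},\qquad F_\V=\frac{\gamma_{k-1}Z_{k-1}}{\gamma_kZ_k}.
\end{equation}
These are positive and bounded. By Lemma \ref{lem-asy}(a), the terms $D_\om R^\om$ with $\om=k-1,k,k+1$ equal $\gamma_kZ_k$ times $F_\V$, $1$, $F_\U$ respectively, up to $\bigO(h^2\gamma_k)$. Hence
\begin{equation}\label{Dsum}
D(R)=\gamma_kZ_k\big(1+F_\U+F_\V+\bigO(h^2)\big),
\end{equation}
and the theorem follows from \eqref{law2}. \qed

\subsection{Proof of Theorem \ref{thm2} (the correlation kernel)}

By \eqref{FF}, the ratios $\gamma_{k\pm1}/\gamma_k$ are comparable to $F_\U$ and $F_\V$. Their product is $h^2$, so $h=\bigO(F_\U+F_\V)$. At $\mu=\frac{k\log n}{3\pi n}$ both ratios are of order $h$. Lemma \ref{lem-asy}(a) and \eqref{tail} give
\[
E(R)=2h\gamma_k\big(I_k+\bigO(F_\U+F_\V)\big).
\]
The exponential in \eqref{ratio} is $1+\bigO(h^2\log n)$, and
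\[
\frac{\pi h^2}2\cdot\frac n{2\sqrt{t_1t_2}}\cdot2h=\frac\pi{4\sqrt{t_1t_2}}=\frac1{2\pi}+\bigO(h).
\]
With \eqref{Dsum} and Lemma \ref{lem-id}, this shows that $\frac{\pi h^2}2\widetilde K_{t_1,t_2}=\widetilde K^{(k)}_{\tau_1,\tau_2}+\bigO(F_\U+F_\V)$. Finally, for $t:=t_2-t_1>0$, Poisson summation gives
\[
B_{t_1,t_2}(\varphi,\theta)=\sqrt{\frac n{2\pi t}}\sum_{m\in\Z}e^{2\pi im\tau}e^{-n(\theta-\varphi+2\pi m)^2/(2t)}.
\]
After multiplication by $\pi h^2/2$, the term $m=0$ is exactly $\phi_{\tau_1,\tau_2}(\xi,\eta)$ and the rest is $\bigO(e^{-cn})$. \qed

\section{Setup of the contour integrals}\label{sec-exact}

Let $r:=1-2h\delta$, and let $\oint$ denote counterclockwise integration over $|y|=r$. For odd $\sg$, let $\ell_\sg$ be the line $\Im x=\sg+2h\delta\sgn\sg$. For $m\in\Z\setminus\{0\}$, odd $\sg$, and $j=1,2$, define
\begin{gather*}
W(y):=y^{-n}e^{-n\lambda y^2/2},\qquad F_m(y):=\frac{W(y)}{W(y-2im)},\\
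\Phi^{(j)}_\sg(y):=W(y)\exp\Big(\frac{n\pi^2}{2t_j}\big(y-i\sg+\tfrac i2h^2\xi_j\big)^2\Big).
\end{gather*}
With the convention $x_i:=y_i-2im_i$ for $i\ge1$, the series in Lemma \ref{lem-exact} are
\begin{equation}\label{D}
D:=\sum_{N\ge0}\frac1{N!}\sum_{m_1,\dots,m_N\ne0}\oint\det\Big[\frac1{x_i-y_j}\Big]_{i,j=1}^N\prod_{i=1}^Nz^{m_i}F_{m_i}(y_i)\frac{dy_i}{2\pi i}
\end{equation}
and
\begin{equation}\label{E}
\begin{split}
E:={}&\sum_{\sg,\sg'\text{ odd}}z^{(\sg'-\sg)/2}\int_{\ell_\sg}dx_0\oint\frac{dy_0}{2\pi i}\,\frac{\Phi^{(2)}_{\sg'}(y_0)}{\Phi^{(1)}_\sg(x_0)}\\
&\times\sum_{N\ge0}\frac1{N!}\sum_{m_1,\dots,m_N\ne0}\oint\det\Big[\frac1{x_i-y_j}\Big]_{i,j=0}^N\prod_{i=1}^Nz^{m_i}F_{m_i}(y_i)\frac{dy_i}{2\pi i}.
\end{split}
\end{equation}
Note that every $x_i$ satisfies $|x_i|\ge1+2h\delta$.

\begin{proof}[Proof of Lemma \ref{lem-exact}]
Poisson summation gives, for $a>0$ and $b\in\C$,
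\begin{equation}\label{poisson}
S_{a,\varphi}\big[e^{\pi nb(w-i\mu)}\big]=\sqrt{\frac{2\pi}{na}}\,e^{-\frac12an\mu^2-\varphi n\mu}\sum_{m\in\Z}z^m\exp\Big(\frac{n\pi^2}{2a}\Big(b-2im+\frac{i\varphi}\pi\Big)^2\Big).
\end{equation}
In \eqref{kernel} we use the Hermite basis defined by
\[
e_y(w):=e^{\pi ny(w-i\mu)-n\lambda y^2/2}=\sum_{j\ge0}q_j(w)y^j.
\]
The polynomial $q_j$ has degree $j$ and leading coefficient $(\pi n)^j/j!$. Writing $x=y-2im$, we obtain from \eqref{poisson}
\[
S_{T,0}[e_{y'}e_y]=c_0\sum_{m\in\Z}z^me^{n\lambda xy'}e^{n\lambda(x^2-y^2)/2},\qquad c_0:=\sqrt{\frac{2\pi}{nT}}\,e^{-\frac12Tn\mu^2}.
\]
Comparing coefficients, $[{\bf H}]_{jl}=c_0\frac{(n\lambda)^j}{j!}[{\bf G}]_{jl}$, where
\begin{equation}\label{G}
[{\bf G}]_{jl}:=\delta_{jl}+\sum_{m\ne0}z^m\oint x^jy^{-l-1}e^{n\lambda(x^2-y^2)/2}\frac{dy}{2\pi i},\qquad 0\le j,l<n.
\end{equation}
Thus $\mathcal H_n(\tau)$ is a positive $\tau$-independent multiple of $\det{\bf G}$.

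Next apply \eqref{poisson} to $S_{t_2,-\theta}[e_y]$, with $\sg'=2m-1$, and to $S_{T-t_1,\varphi}[e_y]$, with $\sg=-2m-1$. In the second sum, rewrite each term by the Gaussian integral
\[
\sqrt{\frac{2\pi}{n(T-t_1)}}\exp\Big(\frac{n\pi^2(y+b)^2}{2(T-t_1)}-\frac{n\lambda y^2}2\Big)
=\frac\pi{\sqrt{Tt_1}}\int_{\ell_\sg}\exp\Big(n\lambda xy+\frac{n\lambda x^2}2-\frac{n\pi^2(x-b)^2}{2t_1}\Big)dx
\]
with $b=i\sg-\frac i2h^2\xi$. The result is $S_{T-t_1,\varphi}[q_j]=c_1\frac{(n\lambda)^j}{j!}\alpha_j$ and $S_{t_2,-\theta}[q_l]=c_2\beta_l$, where
\begin{align*}
\alpha_j&:=\sum_{\sg\text{ odd}}z^{-(\sg+1)/2}\int_{\ell_\sg}\frac{x^{j-n}\,dx}{\Phi^{(1)}_\sg(x)},&c_1&:=\frac\pi{\sqrt{Tt_1}}\,e^{-\frac12(T-t_1)n\mu^2-\varphi n\mu},\\
\beta_l&:=\sum_{\sg'\text{ odd}}z^{(\sg'+1)/2}\oint y^{n-l-1}\Phi^{(2)}_{\sg'}(y)\frac{dy}{2\pi i},&c_2&:=\sqrt{\frac{2\pi}{nt_2}}\,e^{-\frac12t_2n\mu^2+\theta n\mu}.
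\end{align*}
All these sums and integrals have Gaussian decay. Hence $\widetilde K_{t_1,t_2}=\frac{nc_1c_2}{2\pi c_0}\beta^{\mathsf T}{\bf G}^{-1}\alpha$, and the constant is the one in \eqref{ratio}. It remains to prove that
\[
\det{\bf G}=D,\qquad \frac{d}{d\varepsilon}\det({\bf G}+\varepsilon\alpha\beta^{\mathsf T})\Big|_{\varepsilon=0}=E,
\]
because the derivative equals $\beta^{\mathsf T}{\bf G}^{-1}\alpha\det{\bf G}$.

The matrix ${\bf G}+\varepsilon\alpha\beta^{\mathsf T}$ has entries $\delta_{jl}+\int x^jy^{-l-1}d\nu$ for a complex measure $\nu$ on pairs $(x,y)$. The part of $\nu$ proportional to $\varepsilon$ supplies the pair $(x_0,y_0)$. Expanding in principal minors and using the Cauchy--Binet formula, we find that its determinant is
\[
\sum_{N\ge0}\frac1{N!}\int\det\Big[\frac{(x_i/y_j)^n-1}{x_i-y_j}\Big]_{N\times N}d\nu^{\otimes N},
\]
where the terms with $N>n$ vanish. Split each column into two according to the two terms of the numerator. If column $j$ contributes $-1/(x_i-y_j)$, the integrand is analytic in $y_j$ on the disk $|y_j|\le r$, since all the $x_i$ stay outside this disk and the densities are entire in $y_j$. Such terms integrate to zero. What remains is $\prod_i(x_i/y_i)^n\det[1/(x_i-y_j)]$. The coefficients of $\varepsilon^0$ and $\varepsilon^1$ are then \eqref{D} and \eqref{E}.
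\end{proof}

\section{Error analysis}\label{sec-error}

We use Cauchy's formula in the form
\begin{equation}\label{cauchy}
\det\Big[\frac1{x_i-y_j}\Big]=\prod_i\frac1{x_i-y_i}\prod_{i<j}\frac{(x_i-x_j)(y_j-y_i)}{(x_i-y_j)(x_j-y_i)}.
\end{equation}

\subsection{Convergence of the limiting series}

Call a contour for the charges of sign $m$ \emph{admissible} if it is a graph over $\R$ of slope at most $1$ in absolute value, lying in the strip $1\le-m\Im\zeta\le\delta+1$.

\begin{lem}\label{lem-conv}
Fix $A\ge1$ and take $f=\prod_iA(1+|\zeta_i|)^A$. On admissible contours, the series \eqref{gas} with its integrand replaced by the absolute value is at most $C^{1+|\om|}|\om|^{\om^2}$, where $0^0=1$.
\end{lem}

\begin{proof}
By symmetry assume $\om\ge0$. Let there be $p$ positive charges at $\zeta_1,\dots,\zeta_p$ and $q=p-\om$ negative charges at $\zeta'_1,\dots,\zeta'_q$. By \eqref{cauchy}, with $\om$ of its points sent to infinity, the pair product in \eqref{gas} is the square of the $p\times p$ determinant with rows
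\[
\Big(\frac1{\zeta_i-\zeta'_1},\dots,\frac1{\zeta_i-\zeta'_q},1,\zeta_i,\dots,\zeta_i^{\om-1}\Big).
\]
Hadamard's inequality for the columns bounds this square by $p^p\zeta_*^{\om(\om-1)}$, where $\zeta_*:=\max_i|\zeta_i|$. On the contours $|e^{-2im\vt(\zeta)}|\le Ce^{-8|\zeta|^2}$, and $\zeta_*^{\om^2}e^{-\zeta_*^2}\le\om^{\om^2}$. So the term with $q$ negative charges is at most
\[
\frac{C^{p+q}p^p}{p!\,q!}\,\om^{\om^2}\le\frac{C^{\om+q}}{q!}\,\om^{\om^2}.
\]
Now sum over $q$.
\end{proof}

For $\sg=\pm1$, the function $\chi(v)^\sg$ has poles only at the charges of sign $-\sg$. If $v$ is at distance at least $1$ from those charges, then
\begin{equation}\label{chi}
|\chi(v)^\sg|\le(1+|v|)^{|\om|}\prod_i(2+|\zeta_i|).
\end{equation}
Indeed, $|v-\zeta|/(1+|v|)\le2+|\zeta|$ always, and the reciprocal obeys the same bound when $|v-\zeta|\ge1$. In \eqref{I} we also have $|\psi^{(2)}_{\sg'}(v)/\psi^{(1)}_\sg(u)|\le Ce^{-|u|^2-|v|^2}$, by the choice of $\delta$. Thus all the series in \S\ref{sec-proofs} converge absolutely and are smooth in $s$. By Cauchy's theorem their contours may be moved as long as no pole is crossed.

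\subsection{The weights}

For $\sg=\pm1$ and $|w|\le\frac12$,
\[
\log\frac{W(i\sg+w)}{W(i\sg)}=-i\sg n(\lambda w-\arctan w)-\frac n2\big(\lambda w^2+\log(1+w^2)\big).
\]
Put $w=2h\zeta$, and use $n=1/(2h^3)$ and $\lambda_j:=\pi^2/(2t_j)=1-\frac14h\tau_j+\bigO(h^2)$. For $m,\sg=\pm1$ we get
\begin{equation}\label{local}
\begin{split}
F_m(im+2h\zeta)&=(-1)^n\exp\big(-2im\vt(\zeta)+\bigO(h^2(1+|\zeta|)^5)\big),\\
\Phi^{(j)}_\sg(i\sg+2h\zeta)&=W(i\sg)\,\psi^{(j)}_\sg(\zeta)\exp\big(\bigO(h(1+|\zeta|)^4)\big).
\end{split}
\end{equation}
The first error is of order $h^2$ because the even part of the logarithm cancels in $F_m$.

Each integration variable in \eqref{D} and \eqref{E} carries an index: $m_i$ for $y_i$, $\sg$ for $x_0$, and $\sg'$ for $y_0$. The \emph{local coordinate} of a variable $y$ with index $m$ is $\zeta:=(y-i\sgn m)/(2h)$. We write $\zeta_i$, $u$, $v$ for the local coordinates of $y_i$, $x_0$, $y_0$.

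\begin{lem}\label{lem-weights}
The quantities $|F_m(y)|$ and $|\Phi^{(2)}_m(y)/W(i)|$ on $|y|=r$, and $|W(i)/\Phi^{(1)}_m(y)|$ on $\ell_m$, are all at most $C\exp(-c|\zeta|^2-c(m^2-1)/h^2)$.
\end{lem}

\begin{proof}
By symmetry take $m\ge1$, and write $y=a+ib$. By \eqref{local}, the three quantities are bounded when $m=1$ and $y$ is the point of the contour nearest to $i$. We compare with these values. On the circle, $2(r-b)\ge|y-ir|^2=4h^2|\zeta+i\delta|^2$.

For the first quantity, put $X:=|y-2im|^2-r^2=4m^2-4mb$. Then
\[
\tfrac2n\log|F_m(y)|=-\lambda X+\log(1+X/r^2).
\]
For $X\ge X_0:=4(1-r)$, the derivative of the right side in $X$ is at most $(1+2h\delta)^{-2}-\lambda\le-h$. Also $X-X_0\ge2(m^2-1)+4(r-b)$. Since $nh=1/(2h^2)$, the bound follows.

For the second, put $\widetilde m:=m-\frac12h^2\eta$. On the circle, up to a term independent of $b$ and $m$,
\[
\tfrac1n\log|\Phi^{(2)}_m(y)|=-(2\lambda_2-\lambda)b^2+2\lambda_2\widetilde mb-\lambda_2\widetilde m^2.
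\]
For $b\le r$ the derivative in $b$ is at least $h(4\delta+\frac12\tau_2)+\bigO(h^2)\ge h$. This gives the decay in $\zeta$. At $b=r$ the expression depends on $m$ only through $-\lambda_2(\widetilde m-r)^2$, which gives the decay in $m$.

For the third, $b=m+2h\delta$. Up to a term independent of $a$ and $m$,
\[
-\tfrac1n\log|\Phi^{(1)}_m(y)|=(\tfrac12\lambda-\lambda_1)a^2+\tfrac12\log(a^2+b^2)-\tfrac12\lambda b^2.
\]
The derivative in $a^2$ is at most $h(\frac14\tau_1-2\delta)+\bigO(h^2)\le-h$. At $a=0$ the expression is $\log b-\frac12\lambda b^2$, which for $m\ge3$ lies at least $c(m^2-1)$ below its value for $m=1$. This gives the bound, since $|\zeta|^2\le(\Re\zeta)^2+C+C(m^2-1)/h^2$.
\end{proof}

\subsection{Localization}

Let $\Lambda:=h^{-1/10}$. The \emph{main region} of \eqref{D} or \eqref{E} is the part where $N\le\Lambda$, all indices are $\pm1$, and all local coordinates have modulus at most $\Lambda$.

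\begin{lem}\label{lem-local}
For every $A>0$, the contributions $D_\om^{\rm out}$, $E_\om^{\rm out}$ to $D_\om$, $E_\om$ from outside the main region satisfy $\sum_\om h^{-A|\om|}(|D_\om^{\rm out}|+|E_\om^{\rm out}|)=\bigO(h^A)$.
\end{lem}

\begin{proof}
Since $1/(x-y)=\sum_{l\ge0}x^{-l-1}y^l$, the Cauchy--Binet formula and the Cauchy--Schwarz inequality give
\[
\Big|\det\Big[\frac1{x_i-y_j}\Big]\Big|^2\le\det\Big[\frac1{x_i\bar x_j-1}\Big]\det\Big[\frac1{1-y_i\bar y_j}\Big].
\]
The first determinant on the right is a Gram determinant, so it is at most the product of its diagonal entries. The second is a Cauchy determinant, equal to
\[
\prod_i\frac1{1-r^2}\prod_{i<j}\frac{|y_i-y_j|^2}{|y_i-y_j|^2+(1-r^2)^2}.
\]
Both $|x_i|^2-1$ and $1-r^2$ are at least $h$. Hence the determinants in \eqref{D} and \eqref{E} have modulus at most $h^{-N-1}P$, where
\[
P:=\prod_{1\le i<j\le N}\Big(1+\frac{h^2}{|y_i-y_j|^2}\Big)^{-1/2}\le1.
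\]
We claim that for each $c_*>0$,
\begin{equation}\label{repel}
P\,e^{-c_*\sum_i|\zeta_i|^2}\le Ce^{-cN^{3/2}}.
\end{equation}
This is clear if at least half of the $|\zeta_i|$ exceed $N^{1/4}$. Otherwise at least $N/4$ of the $y_i$ lie within $2hN^{1/4}$ of the same one of the points $\pm i$. Each pair of these contributes a factor at most $(1+\frac1{16}N^{-1/2})^{-1/2}$ to $P$, and \eqref{repel} follows.

Split the exponential in Lemma \ref{lem-weights} into three equal factors. Use the first in \eqref{repel}. Use the second to perform the integrals and the sums over indices, including the weight $h^{-A|\om|}$, at a cost of $h^{-C}$ per variable. The third is at most $1$, and it is at most $e^{-c\Lambda^2}$ if the index is not $\pm1$ or the local coordinate has modulus greater than $\Lambda$. The sum in the lemma is therefore at most
\[
e^{-c\Lambda^2}\sum_{N\le\Lambda}h^{-C(N+1)}+\sum_{N>\Lambda}h^{-C(N+1)}e^{-cN^{3/2}},
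\]
which is smaller than every power of $h$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-asy}}

By Lemma \ref{lem-local} we need only consider the main region. There $y_i=im_i+2h\zeta_i$ and $x_i=-im_i+2h\zeta_i$. The variable $\zeta_i$ runs over an arc through $-im_i\delta$ of slope $\bigO(h\Lambda)$, which we prolong horizontally to an admissible contour $\Gamma'_{m_i}$. The counterclockwise orientation is $-m_i$ times the left-to-right one. With all arcs oriented left to right, \eqref{cauchy} becomes the exact identity
\begin{equation}\label{key}
\det\Big[\frac1{x_i-y_j}\Big]_{i,j=1}^N\prod_{i=1}^N\frac{dy_i}{2\pi i}
=(-h)^N\prod_{i<j}\Big(\frac{h^2(\zeta_i-\zeta_j)^2}{1+h^2(\zeta_i-\zeta_j)^2}\Big)^{m_im_j}\prod_{i=1}^N\frac{d\zeta_i}{2\pi}.
\end{equation}
Put $\om:=\sum_im_i$. The power of $h$ in \eqref{key} is
\[
N+2\sum_{i<j}m_im_j=\om^2.
\]
Since $N\equiv\om\pmod2$, the signs in \eqref{local} and \eqref{key} turn $z^\om$ into $R^\om$. The integrand of \eqref{D} is thus $R^\om h^{\om^2}$ times that of $Z_\om$, times
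\[
1+\bigO(h^2N^2\zeta_*^5),
\]
where now $\zeta_*\ge1$ is the largest modulus of a local coordinate. Here we used that $h^2N^2\zeta_*^5\le h^2\Lambda^7\to0$.

Let $f:=\prod_i20(1+|\zeta_i|)^{20}$. Then $N^2\zeta_*^5\le f$, and outside the main region $1\le h^2f$. By Lemma \ref{lem-conv}, dropping the error factor and extending to all $N$ and to the whole of $\Gamma'_{\pm1}$ each cost $\bigO(h^2)$ for fixed $\om$. Moving $\Gamma'_{\pm1}$ to $\Gamma_{\pm1}$ proves part (a) for $D_\om$.

In \eqref{E} we have in addition $x_0=i\sg+2hu$ with $u\in\Gamma_{-\sg}$, and $y_0=i\sg'+2hv$ with $v\in\Gamma'_{\sg'}$. By \eqref{cauchy}, the extra row and column multiply the determinant by
\[
\frac{\rho(y_0)}{\rho(x_0)(x_0-y_0)},\qquad \rho(t):=\prod_{i=1}^N\frac{t-y_i}{t-x_i}.
\]
For $\sg=\pm1$,
\[
\rho(i\sg+2hu)=\prod_{i=1}^N\Big(\frac{h(u-\zeta_i)}{i\sg+h(u-\zeta_i)}\Big)^{\sg m_i}=(-i)^\om\big(h^\om\chi(u)\big)^\sg\big(1+\bigO(hN\zeta_*)\big).
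\]
If $\sg'=\sg$, then $x_0-y_0=2h(u-v)$. If $\sg'=-\sg$, then $x_0-y_0=2i\sg(1+\bigO(h\zeta_*))$ and $z^{\sg'}W(i\sg')/W(i\sg)=-R^{\sg'}$. Put $\om':=\om+(\sg'-\sg)/2$. Using \eqref{local}, we find that the integrand of \eqref{E} is the integrand of $\langle\chi(v)^{\sg'}\chi(u)^{-\sg}\rangle_\om$ multiplied by
\[
\frac{R^{\om'}h^{\om'^2}}{2h}\,\frac{\psi^{(2)}_{\sg'}(v)}{\psi^{(1)}_\sg(u)}\,\big(1+\bigO(h(N+1)^2\zeta_*^5)\big)\times
\begin{cases}(u-v)^{-1},&\sg'=\sg,\\ i\sg,&\sg'=-\sg.\end{cases}
\]
The last factor, together with the bracket, is $\sg\sg'[{\bf M}_{\om'}]_{\sg\sg'}$. Taking orientation into account, $dx_0\,dy_0=-4h^2\sg'\,du\,dv$. So the leading term is the integrand of $2h^{\om'^2+1}R^{\om'}I_{\om'}$. The errors are handled as before, using \eqref{chi} and the Gaussian decay in $u$ and $v$. This proves part (a) for $E_\om$.

In the main region the total charge has modulus at most $\Lambda=h^{-1/10}$. The same formulas, with Lemma \ref{lem-conv} and \eqref{chi}, therefore bound the contributions of this region to $D_\om$ and $E_\om$ by $h^{\om^2/2-C(1+|\om|)}$, uniformly in $\om$. This proves part (b). \qed

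\section{Identification of the limits}\label{sec-id}

It remains to prove Lemma \ref{lem-id}. The number $n$ appears only once more, to show that $Z_\om\ge0$. In \S\ref{sec-jumps} and \S\ref{sec-lax} we fix $k\ge0$, work at real $s$ with $Z_k(s)\ne0$, and write
\[
U_k:=-2iZ_{k+1}/Z_k,\qquad V_k:=2iZ_{k-1}/Z_k.
\]

\subsection{The jump relations}\label{sec-jumps}

Let $\sg=\pm1$, $\nu\in\{0,\pm1\}$, and $u\in\R$. The function $v\mapsto\langle\chi(v)^\sg\chi(u)^\nu\rangle_\om$ is analytic off $\Gamma_{-\sg}$. It continues across this line from either side, since the line can be shifted. Its jump is
\begin{equation}\label{jump}
\langle\chi(v)^\sg\chi(u)^\nu\rangle_{\om,+}-\langle\chi(v)^\sg\chi(u)^\nu\rangle_{\om,-}
=-i\,e^{2i\sg\vt(v)}(u-v)^{-\sg\nu}\,\langle\chi(v)^{-\sg}\chi(u)^\nu\rangle_{\om+\sg}.
\end{equation}
To see this, move the charges of sign $-\sg$ one at a time from a line below $v$ to a line above it. The residue of $\frac{d\zeta}{2\pi(v-\zeta)}$ contributes $-i$ and pins one charge at $v$. The other charges have total $\om+\sg$, and their interaction with the pinned one is $\chi(v)^{-2\sg}$. This changes $\chi(v)^\sg$ into $\chi(v)^{-\sg}$, so no further residue arises. The choice of the pinned charge changes $1/N!$ into $1/(N-1)!$.

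Define
\[
{\bf Y}(v):=\frac1{Z_k}\begin{bmatrix}\langle\chi(v)\rangle_k&-i\langle\chi(v)^{-1}\rangle_{k+1}\\ i\langle\chi(v)\rangle_{k-1}&\langle\chi(v)^{-1}\rangle_k\end{bmatrix}.
\]
By \eqref{jump}, both ${\bf Y}(v)$ and ${\bf M}_k(u,v)$ satisfy
\begin{equation}\label{jumps}
{\bf Y}_+={\bf Y}_-\begin{bmatrix}1&0\\e^{2i\vt}&1\end{bmatrix}\ \text{ on }\Gamma_{-1},\qquad
{\bf Y}_+={\bf Y}_-\begin{bmatrix}1&-e^{-2i\vt}\\0&1\end{bmatrix}\ \text{ on }\Gamma_{1}.
\end{equation}

To expand at infinity, shift a line by one unit if necessary, so that $v$ is at distance at least $1$ from it. Then $|1-\zeta_i/v|^{-1}\le1+|\zeta_i|$. The Taylor remainder of order $J$ of $\prod_i(1-\zeta_i/v)^{\pm m_i}$ is therefore at most $|v|^{-J}\prod_i(J+1)(1+|\zeta_i|)^{J+1}$. Lemma \ref{lem-conv} now gives an asymptotic expansion, uniform in all directions:
\begin{equation}\label{expand}
\widehat{\bf Y}(v):={\bf Y}(v)v^{-k\sg_3}\sim\I+\frac{{\bf Y}_1}v+\frac{{\bf Y}_2}{v^2}+\cdots,\qquad
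{\bf Y}_1=\frac12\begin{bmatrix}-iZ_k'/Z_k&U_k\\V_k&iZ_k'/Z_k\end{bmatrix}.
\end{equation}
For the diagonal entries we used $Z_k'=-2i\langle\sum_im_i\zeta_i\rangle_k$. The same argument applies to the derivatives in $v$ and $s$. It also gives ${\bf M}_k(u,v)v^{-k\sg_3}=\bigO(1/v)$ for fixed real $u$.

By Liouville's theorem, $\det{\bf Y}=1$. The function $v\mapsto{\bf M}_k(u,v){\bf Y}(v)^{-1}$ has no jumps and vanishes at infinity. Its only singularity is a simple pole at $v=u$, where $(u-v){\bf M}_k(u,v)\to Z_k\I$. Hence, for real $u$,
\begin{equation}\label{bilinear}
{\bf M}_k(u,v)=Z_k\,\frac{{\bf Y}(u)^{-1}{\bf Y}(v)}{u-v}.
\end{equation}

\subsection{The Lax pair}\label{sec-lax}

The matrix ${\bf L}(\zeta):={\bf Y}(\zeta)e^{-i\vt(\zeta)\sg_3}$ has constant jumps. So $(\partial_s{\bf L}){\bf L}^{-1}$ and $(\partial_\zeta{\bf L}){\bf L}^{-1}$ are entire, and by \eqref{expand} they are polynomials. Write
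\[
\widehat{\bf Y}\sg_3\widehat{\bf Y}^{-1}\sim\sg_3+\frac{{\bf P}_1}\zeta+\frac{{\bf P}_2}{\zeta^2}+\cdots,\qquad
{\bf P}_1=[{\bf Y}_1,\sg_3]=\begin{bmatrix}0&-U_k\\V_k&0\end{bmatrix}.
\]
Taking polynomial parts gives
\begin{equation}\label{lax}
\partial_s{\bf L}=-i(\zeta\sg_3+{\bf P}_1){\bf L},\qquad
\partial_\zeta{\bf L}=-i\big((4\zeta^2+s)\sg_3+4\zeta{\bf P}_1+4{\bf P}_2\big){\bf L}.
\end{equation}
The coefficient of $1/\zeta$ in $(\partial_s{\bf L}){\bf L}^{-1}$ must vanish, so ${\bf P}_2=-i\partial_s{\bf Y}_1$. Since $\widehat{\bf Y}\sg_3\widehat{\bf Y}^{-1}$ has square $\I$, the diagonal part of ${\bf P}_2$ is also equal to $\frac12U_kV_k\sg_3$. Therefore
\begin{equation}\label{toda}
{\bf P}_2=\frac12\begin{bmatrix}U_kV_k&-iU_k'\\-iV_k'&-U_kV_k\end{bmatrix},\qquad (\log Z_k)''=-U_kV_k.
\end{equation}
The second equation in \eqref{lax} is thus \eqref{ode} with $U_k,V_k$ in place of $\U_k,\V_k$. The off-diagonal entries of the compatibility condition for \eqref{lax} say that $U_k,V_k$ solve \eqref{PII}.

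\subsection{Identification of $\U_k$ and $\V_k$}\label{sec-UV}

Given $s\in\R$, take $\lambda=1+sh^2$ and $\mu=0$. Then $\mathcal H_n(\epsilon(n))>0$, so $D(1)>0$, and \eqref{law2} shows that $D_\om\ge0$. By Lemma \ref{lem-asy}(a), $Z_\om(s)\ge0$. The substitution $(m_i,\zeta_i)\mapsto(-m_i,-\zeta_i)$ gives $Z_{-\om}=Z_\om$.

We start with $k=0$. For large $s$, move the lines to $\Im\zeta=-m\sqrt s/2$, where
\[
|e^{-2im\vt(\zeta)}|=e^{-\frac23s^{3/2}-4\sqrt s(\Re\zeta)^2}.
\]
The term $N=1$ of $Z_1$ is $\frac12\Ai(s)$. The Hadamard bound in the proof of Lemma \ref{lem-conv} gives
\[
Z_0=1+\bigO(e^{-\frac43s^{3/2}}),\qquad Z_1=\tfrac12\Ai(s)+\bigO(e^{-2s^{3/2}}).
\]
Let $(s_0,\infty)$ be the maximal half-line on which $Z_0\neq0$. There $V_0=-U_0$, so $iU_0=2Z_1/Z_0$ solves $u''=2u^3+su$. It is asymptotic to $\Ai$, and hence equals $\uhm$. By \eqref{toda}, $(\log Z_0)''=-\uhm^2$. If $s_0$ were finite, $\log Z_0$ would stay bounded near $s_0$, a contradiction. So $Z_0>0$ on $\R$, $U_0=\U_0$, and $V_0=\V_0$.

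Now suppose that $Z_k>0$ on $\R$ and that $U_k$ has the behavior of $\U_k$ in \eqref{UV}. Suppose also that $\Pi_k:=U_kV_k$ satisfies $\Pi_k=\frac k2s^{-1/2}+\bigO(s^{-2})$ at $+\infty$ and $\Pi_k\sim-s/2$ at $-\infty$, and that all these relations extend to termwise differentiable expansions in relative powers of $|s|^{-3/2}$. This holds for $k=0$.

The function $iU_k=2Z_{k+1}/Z_k$ is nonnegative and not identically zero. It solves the linear equation $y''=(s+2\Pi_k)y$, whose coefficient is smooth. Any real zero would be a double zero, which is impossible. Hence $Z_{k+1}>0$ on $\R$. By the definitions and \eqref{toda},
\[
\Pi_{k+1}=\Pi_k-(\log U_k)'',\qquad V_{k+1}=4/U_k,\qquad U_{k+1}=\tfrac14\Pi_{k+1}U_k.
\]
At $+\infty$ we have $-(\log U_k)''\sim\frac12s^{-1/2}$, so $\Pi_{k+1}\sim\frac{k+1}2s^{-1/2}$ and $U_{k+1}\sim\frac{k+1}8s^{-1/2}U_k$. At $-\infty$ we have $(\log U_k)''=\bigO(s^{-2})$, so $\Pi_{k+1}\sim-s/2$ and $U_{k+1}\sim-\frac s8U_k$. These operations preserve the form of the expansions. This gives \eqref{UV} for $U_{k+1}$ and $V_{k+1}$ and completes the induction. Thus every $Z_\om$ is positive, $U_k=\U_k$, and $V_k=\V_k$.

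\subsection{Identification of the kernel}

Between the lines $\Gamma_{\pm1}$, the matrix ${\bf L}$ solves \eqref{ode} and has the normalization required of $\Lt$. Any other solution is ${\bf L}{\bf C}$ with ${\bf C}$ constant, and the normalization along $\Im\zeta=\pm1$ forces ${\bf C}=\I$. So ${\bf L}=\Lt$ in this strip.

Let $\sg\Im u>0$ and $\sg'\Im v<0$. By the definition of $f_k$ and $g_k$, and since $\det\Lt=1$, row $\sg$ of $\Lt(u)^{-1}$ is $(-g_k(u),f_k(u))$, while column $\sg'$ of $\Lt(v)$ is $\sg'(f_k(v),g_k(v))^{\mathsf T}$. The entry $[{\bf M}_k(u,v)]_{\sg\sg'}$ is analytic in these half-planes. Analytic continuation of \eqref{bilinear} therefore gives
\[
e^{i\sg\vt(u)-i\sg'\vt(v)}[{\bf M}_k(u,v)]_{\sg\sg'}=\sg'Z_k\,\frac{f_k(u)g_k(v)-g_k(u)f_k(v)}{u-v}.
\]
Insert this into \eqref{I}. The signs combine so that both $u$ and $v$ run over $\Gamma_1-\Gamma_{-1}$, that is, over the lower line from left to right and the upper line from right to left.

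It remains to deform this contour to $\Sigma_T$. Far from the origin the deformation takes place in the region $\delta\le|\Im\zeta|\le|\Re\zeta|/\sqrt3$. There $|\Im\vt(\zeta)|\ge3\delta(\Re\zeta)^2-C|\zeta|$, while the entries of ${\bf M}_k$ grow at most polynomially by \eqref{chi}. The integrand thus has Gaussian decay, and the deformation is valid. We obtain $I_k=2\pi Z_k\widetilde K^{(k)}_{\tau_1,\tau_2}(\xi,\eta;s)$, which completes the proof of Lemma \ref{lem-id}. \qed

\begin{thebibliography}{99}

\bibitem{AFvM} M. Adler, P. Ferrari, and P. van Moerbeke, Nonintersecting random walks in the neighborhood of a symmetric tacnode, \emph{Ann. Probab.} {\bf 41}, 2599--2647 (2013).

\bibitem{BaLi} J. Baik and Z. Liu, Discrete Toeplitz/Hankel determinants and the width of nonintersecting processes, \emph{Int. Math. Res. Not.} (2014), arXiv:1212.4467.

\bibitem{BeCa} M. Bertola and M. Cafasso, The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann--Hilbert approach, \emph{Int. Math. Res. Not.} (2012), arXiv:1005.4083.

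\bibitem{BoCo} A. Borodin and I. Corwin, Macdonald processes, \emph{Probab. Theory Related Fields} {\bf 158}, 225--400 (2014).

\bibitem{BLdrift} R. Buckingham and K. Liechty, Nonintersecting Brownian bridges on the unit circle with drift, arXiv:1707.07211.

\bibitem{BL} R. Buckingham and K. Liechty, The $k$-tacnode process, \emph{Probab. Theory Related Fields} {\bf 175}, 341--395 (2019), arXiv:1709.07141.

\bibitem{DZ} P. Deift and X. Zhou, Asymptotics for the Painlev\'e II equation, \emph{Comm. Pure Appl. Math.} {\bf 48}, 277--337 (1995).

\bibitem{Del} S. Delvaux, The tacnode kernel: equality of Riemann--Hilbert and Airy resolvent formulas, arXiv:1211.4845.

\bibitem{DKZ} S. Delvaux, A. Kuijlaars, and L. Zhang, Critical behavior of nonintersecting Brownian motions at a tacnode, \emph{Comm. Pure Appl. Math.} {\bf 64}, 1305--1383 (2011).

\bibitem{FIKN} A. Fokas, A. Its, A. Kapaev, and V. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, Math. Surveys Monogr. {\bf 128}, Amer. Math. Soc. (2006).

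\bibitem{GM} D. Gross and A. Matytsin, Instanton induced large $N$ phase transitions in two and four dimensional QCD, \emph{Nuclear Phys. B} {\bf 429}, 50--74 (1994).

\bibitem{HM} S. Hastings and J. McLeod, A boundary value problem associated with the second Painlev\'e transcendent and the Korteweg--de Vries equation, \emph{Arch. Rational Mech. Anal.} {\bf 73}, 31--51 (1980).

\bibitem{JM} M. Jimbo and T. Miwa, Solitons and infinite dimensional Lie algebras, \emph{Publ. Res. Inst. Math. Sci.} {\bf 19}, 943--1001 (1983).

\bibitem{Joh} K. Johansson, Non-colliding Brownian motions and the extended tacnode process, \emph{Comm. Math. Phys.} {\bf 319}, 231--267 (2013).

\bibitem{LW} K. Liechty and D. Wang, Nonintersecting Brownian motions on the unit circle, \emph{Ann. Probab.} {\bf 44}, 1134--1211 (2016).

\bibitem{MP} J. Minahan and A. Polychronakos, Classical solutions for two-dimensional QCD on the sphere, \emph{Nuclear Phys. B} {\bf 422}, 172--194 (1994).

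\bibitem{Och} T. Ochiai, Multi-instanton effect in two dimensional QCD, arXiv:hep-th/9504004; Neutral multi-instanton as a bridge from weak to strong coupling phase in two dimensional QCD, arXiv:hep-th/9512009.

\end{thebibliography}

\end{document}
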